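\documentclass[oneside,leqno,12pt]{article}
\usepackage{amssymb,amsmath}

\def\C{\mathbb{C}} \def\N{\mathbb{N}} \def\Q{\mathbb{Q}} \def\Z{\mathbb{Z}}
\def\cC{\mathcal{C}} \def\cD{\mathcal{D}} \def\cI{\mathcal{I}} \def\cL{\mathcal{L}}
\def\cM{\mathcal{M}} \def\cN{\mathcal{N}} \def\cO{\mathcal{O}} \def\cP{\mathcal{P}}
\def\cT{\mathcal{T}} \def\cW{\mathcal{W}}
\def\fb{\mathfrak{b}} \def\fg{\mathfrak{g}} \def\fl{\mathfrak{l}}
\def\fn{\mathfrak{n}} \def\fs{\mathfrak{s}} \def\fu{\mathfrak{u}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\square$\medskip}

\title{A Beilinson--Bernstein theorem for classical ind--groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

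\begin{document}
\maketitle

\begin{abstract}
We extend Beilinson--Bernstein localization to the ind--groups $G=SL(\infty)$, $SO(\infty)$, $Sp(\infty)$ and determine exactly when it holds. Let $B$ be an arbitrary splitting Borel subgroup of $G$ and $\lambda$ an arbitrary weight. We prove that the functor of global sections on $\lambda$--twisted $\cD$--modules on $G/B$ is exact if and only if the Verma module $M(\lambda)$ is simple, and we express this as an explicit condition on $\lambda$. The functor is an equivalence with a category of $\fg$--modules defined by annihilators in $M(\lambda)$ if and only if $\lambda$ is in addition regular. No equivariance or holonomicity is assumed. Every $B$ admits integral weights for which localization holds. When $G/B$ is not projective, localization for these weights fails on all sufficiently large flag varieties exhausting $G/B$, and holds only in the limit.

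Key words (2020 MSC): Primary 17B65, Secondary 14F10, 14M15, 17B10.
\end{abstract}

\section*{Introduction}
The localization theorem of Beilinson and Bernstein \cite{BB} turns representations of a complex semisimple Lie algebra into geometric objects. It has two parts. For an antidominant weight, twisted $\cD$--modules on the flag variety have no higher cohomology. If the weight is also regular, global sections identify these $\cD$--modules with the representations having the corresponding central character.

This paper solves the localization problem for the ind--groups $SL(\infty)$, $SO(\infty)$ and $Sp(\infty)$. Their splitting Borel subgroups $B$ are given by linear orders on a countable set $I$, and the spaces $X=G/B$ are the ind--varieties of maximal generalized flags of Dimitrov and Penkov \cite{DP}. The Bott--Borel--Weil theorem (\cite{NRW}, \cite{DPW}) and Matsuki duality (\cite{FP}) have been extended to this setting. Category $\cO$ has been studied algebraically in \cite{N} and \cite{CP}, mainly for Dynkin Borel subalgebras, i.e.\ those for which every positive root is a sum of simple roots. To our knowledge no localization theorem has been available. The closest results concern affine Kac--Moody algebras. At negative level one has exactness of global sections and an equivalence for Iwahori--equivariant modules, see \cite{KT}, \cite{BD}, \cite{FG1}. At the critical level there is the equivalence of Raskin and Yang \cite{RY}, whose formulation uses the large center.

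There are two obstacles for $\fg={\rm Lie}\,G$. First, the center of $U(\fg)$ is trivial, so the image of the global sections functor cannot be described by a central character. Frenkel and Gaitsgory point out the same obstacle at non--critical affine level in the introduction to \cite{FG2}. Second, if $B$ is not Dynkin, the half--sums of positive roots of the groups exhausting $G$ diverge on some coroots. No integral weight then stays antidominant along the exhaustion, and one cannot pass to the limit in the classical vanishing theorem. Nampaisarn \cite{N} observed a related phenomenon: for such $B$, antidominance no longer implies the simplicity of a Verma module.

We replace the kernel of the central character by the annihilators in $U(\fg)$ of the finite rank Verma modules which exhaust $M(\lambda)$. These left ideals define a category $\cC_\lambda$ of $\fg$--modules. We call $\lambda$ strongly antidominant if it is antidominant on the roots of finite height and, as a function on $I$, is not constant on any infinite interval. Our main results, Theorems \ref{th1} and \ref{th2}, state that the global sections functor is exact if and only if $M(\lambda)$ is simple, if and only if $\lambda$ is strongly antidominant; and that it is an equivalence with $\cC_\lambda$ if and only if $\lambda$ is moreover regular. For instance, if $I=\Q$, localization holds precisely when $\lambda$ is nowhere locally constant.

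As in \cite{BB}, we compare a $\cD$--module with its twist by a positive line bundle, using a finite dimensional representation. In \cite{BB} the comparison map is split by means of the center. Here it need not split, but it acquires a substitute for a splitting on a larger flag variety. This is achieved by explicit determinants in $U(\fg)$, built from the indices which lie between those already in use.

The last section contains two applications. The category of untwisted $\cD$--modules on any $G/B$, projective or not, is equivalent to some $\cC_\lambda$, and the categories $\cC_\lambda$ satisfy a translation principle.

\medskip\noindent
{\bf Conventions}\newline
The ground field is $\C$. We write $\N=\{1,2,\ldots\}$ and $\Z_+=\{0,1,\ldots\}$. Lie algebras are denoted by gothic letters, and $U_d(\fg)$ is the standard filtration of $U(\fg)$. The roots of a Borel subalgebra are the positive roots. All $\cD$--modules are quasi--coherent left modules. An interval in an ordered set is a convex subset, and $[i,j]=\{k\,|\,i\le k\le j\}$.

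\section{Preliminaries}
Let $S$ be a connected semisimple group with Borel subgroup $B_S$, maximal torus $T\subset B_S$ and half--sum of positive roots $\rho_S$. Let $Z=S/B_S$, with base point $o$, and let $\fb^0\subset\fs\otimes\cO_Z$ be the bundle of stabilizers. A character $\lambda$ of $\fb_S$ defines an equivariant map $\lambda^0:\fb^0\to\cO_Z$. Consider $U(\fs)\otimes\cO_Z$ as a sheaf of algebras with $\xi f-f\xi=\xi(f)$, and let $\cD_{Z,\lambda}$ be its quotient by the relations
\begin{equation}\label{rel}
\sum\xi_if_i=\lambda^0\Big(\sum\xi_i\otimes f_i\Big)\qquad\text{for }\sum\xi_i\otimes f_i\in\fb^0 .
\end{equation}
Note that the functions stand on the right. This is the usual sheaf of twisted differential operators, normalized so that its fiber at $o$ as a right $\cO_Z$--module is the Verma module $M_S(\lambda)$ of highest weight $\lambda$. If $\lambda$ is a character of $T$, it acts on the homogeneous line bundle with fiber $\C_{\lambda+2\rho_S}$.

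For a character $\mu$ of $T$, let $\cL(\mu)$ be the homogeneous line bundle with fiber $\C_{-\mu}$. If $\cN$ is a $\cD_{Z,\lambda}$--module, the Leibniz rule makes $\cL(\mu)\otimes\cN$ a $\cD_{Z,\lambda-\mu}$--module.

We call $\lambda$ {\it $S$--antidominant} (respectively, {\it $S$--regular}) if $(\lambda+\rho_S)(\alpha^\vee)\notin\N$ (resp., $\neq0$) for all positive roots $\alpha$. The module $M_S(\lambda)$ is simple if and only if $\lambda$ is $S$--antidominant, \cite[7.6.24]{D}. The theorem of \cite{BB}, see also \cite{K}, reads as follows.
\begin{itemize}
\item[(B1)] The map $U(\fs)\to\Gamma(Z,\cD_{Z,\lambda})$ is surjective. Its kernel is generated by the kernel of the central character of $M_S(\lambda)$.
\item[(B2)] If $\lambda$ is $S$--antidominant, then $H^p(Z,\cN)=0$ for all $p>0$ and all $\cD_{Z,\lambda}$--modules $\cN$.
\item[(B3)] If $\lambda$ is also $S$--regular, then $\Gamma(Z,\cN)\ne0$ for all $\cN\neq0$.
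\end{itemize}
The converse statements are well known. We include the short proofs.

\begin{proposition}\label{conv}
{\rm (i)} If $\Gamma(Z,\cdot)$ is exact on coherent $\cD_{Z,\lambda}$--modules, then $\lambda$ is $S$--antidominant.
\newline
{\rm (ii)} If $\lambda$ is $S$--antidominant but not $S$--regular, then $\Gamma(Z,\cN)=0$ for some coherent $\cN\ne0$.
\end{proposition}

\begin{proof}
(i) Put $M=M_S(\lambda)\otimes\C_{-\lambda}$. If $\cW$ is the bundle associated with a finite dimensional $B_S$--module $W$, then $\Gamma(Z,\cD_{Z,\lambda}\otimes_{\cO_Z}\cW)^S=(M\otimes W)^{B_S}$. This is exact in $W$, so $M$ is an injective rational $B_S$--module. It therefore contains the injective hull $\C[B_S/T]$ of its highest weight line. The two modules have the same formal character, hence coincide. Thus $M_S(\lambda)$ has only one line of singular vectors, and is simple.

(ii) Otherwise $\Gamma(Z,\cdot)$ is exact and kills no nonzero module, so it is an equivalence with the category of $\Gamma(Z,\cD_{Z,\lambda})$--modules. By (B1), the simple $\cD_{Z,\lambda}$--modules attached to the Schubert cells then give pairwise non--isomorphic simple highest weight modules with the central character of $M_S(\lambda)$. This is impossible, since the Weyl group orbit of $\lambda+\rho_S$ has fewer elements than there are cells.
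\end{proof}

Now let $S\subset S'$ be two such groups with $B_S=S\cap B_{S'}$, and let $\lambda$ be a character of $\fb_{S'}$. Let $\cI$ be the ideal of the closed immersion $\iota:Z\to Z'$. The sections of a $\cD_{Z',\lambda}$--module which are killed by $\cI$ form a $\cD_{Z,\lambda}$--module. Indeed, they are preserved by $\fs$, and they satisfy (\ref{rel}) because every local section of $\fb^0$ extends to a section of the bundle of stabilizers on $Z'$. By Kashiwara's theorem, see \cite{K}, this gives an equivalence between $\cD_{Z',\lambda}$--modules supported on $Z$ and $\cD_{Z,\lambda}$--modules. Its inverse is
$$
\iota_+\cN=\cT\otimes_{\cD_{Z,\lambda}}\cN,\qquad\text{where }\ \cT:=\cD_{Z',\lambda}/\cD_{Z',\lambda}\cI .
$$
We regard $\cN$ as a subsheaf of $\iota_+\cN$. As a right $\cO_Z$--module, $\cT$ is the $S$--homogeneous sheaf with fiber $M_{S'}(\lambda)\otimes\C_{-\lambda}$. An element $t\in U(\fs')$ defines a section of $\cT$ whose value at $o$ is $tv$, where $v$ is the highest weight vector. Hence
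\begin{equation}\label{ann}
t=0\text{ in }\cT\iff(\Ad(g)t)\,v=0\text{ for all }g\in S\iff t\,U(\fs)v=0 .
\end{equation}
The second equivalence holds because the annihilator of $U(\fs)v$ is the largest $\ad\fs$--stable subspace of $U(\fs')$ which kills $v$.

We turn to ind--groups. Let $I$ be a countably infinite set. Consider a vector space with basis $\{e_i\}_{i\in I}$ in type $A$, a symplectic or orthogonal space with hyperbolic basis $\{e_i,e^i\}_{i\in I}$ in types $C$ and $D$, and the latter space with an additional anisotropic vector in type $B$. A finite subset $J\subset I$ determines a subgroup $G_J$ of the form $SL$, $Sp$ or $SO$, and $G:=\cup_JG_J$. Let $H$ be the diagonal subgroup of $G$.

A {\it splitting Borel subgroup} is a subgroup $B\supset H$ such that every $B_J:=B\cap G_J$ is a Borel subgroup of $G_J$. By \cite{DP}, $B$ is the stabilizer of a maximal generalized flag compatible with the basis (and isotropic in types $B$, $C$, $D$). This means that, after interchanging some $e_i$ with $e^i$, there is a linear order on $I$ for which the positive roots are
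$$
\varepsilon_i-\varepsilon_j\ \ (i<j),\qquad
\varepsilon_i+\varepsilon_j\ \ (i<j;\ B,C,D),\qquad
\varepsilon_i\ \ (B),\qquad 2\varepsilon_i\ \ (C).
$$
Every linear order occurs. We fix $B$ and this order, and put $X=G/B=\cup_JX_J$, where $X_J=G_J/B_J$. The elements $E_{ij}\in\fg$, $i\ne j$, are the root vectors which act as matrix units on the span of the $e_k$. We write $\fn$ and $\fn_J$ for the spans of the positive root vectors of $\fg$ and $\fg_J$.

A {\it weight} is any function $\lambda:I\to\C$, $i\mapsto\lambda_i$, viewed as the character $\sum\lambda_i\varepsilon_i$ of $\fb$. Let $M(\lambda)=U(\fg)\otimes_{U(\fb)}\C_\lambda$, with highest weight vector $v$.

We use the standard definition of $\cD$--modules on an ind--variety, cf.\ \cite[7.11]{BD}. Let $\Coh_\lambda(X)$ be the direct limit of the categories of coherent $\cD_{X_J,\lambda}$--modules under the functors $\iota_+$. Its ind--completion $\Mod_\lambda(X)$ is the {\it category of $\lambda$--twisted $\cD$--modules on $X$}. It is abelian, and each object is the union of its coherent subobjects. For a coherent module $\cN$ on $X_J$ set
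$$
H^p(X,\cN):=\varinjlim_{J'\supset J}H^p(X_{J'},\iota_+\cN).
$$
The functor $H^0(X,\cdot)$ extends by direct limits to a functor $\Gamma$ from $\Mod_\lambda(X)$ to $\fg$--modules. It sends the simple object $\delta$ supported at $o$ to $M(\lambda)$.

Let $\cP_J\in\Coh_\lambda(X)$ be the module $\cD_{X_J,\lambda}$, and let $1_J\in\Gamma(\cP_J)$ be its unit section. For any $\cM\in\Mod_\lambda(X)$, each element of $\Gamma(\cM)$ is the image of some $1_J$ under a morphism $\cP_J\to\cM$. By (\ref{ann}), the annihilator of $1_J$ is the left ideal
$$
A_J:=\{t\in U(\fg)\,|\,t\,U(\fg_J)v=0\text{ in }M(\lambda)\}.
$$
Define $\cC_\lambda$ to be the {\it category of $\fg$--modules in which every vector is killed by some $A_J$}. It is closed under submodules, quotients and direct sums, and $\Gamma$ takes values in it. If $I$ were finite, $\cC_\lambda$ would be the category of modules with the central character of $M(\lambda)$, by Duflo's theorem \cite[8.4.3]{D}.

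\section{Strongly antidominant weights: definition and first properties}
We call a positive root $\alpha$ {\it finite} in the following two cases:
\begin{itemize}
\item $\alpha=\varepsilon_i-\varepsilon_j$ and $[i,j]$ is finite;
\item $\alpha$ is $\varepsilon_i+\varepsilon_j$ (with $i<j$), $\varepsilon_i$ or $2\varepsilon_i$, and $\{k\,|\,k\ge i\}$ is finite.
\end{itemize}
Let $S_\alpha\subset G$ be the special linear group on the indices $[i,j]$ in the first case, and $G_{\{k\,|\,k\ge i\}}$ in the second. The simple roots of $S_\alpha$ are simple in every $G_J$ containing $S_\alpha$. Hence $\rho_{G_J}(\alpha^\vee)=\rho_{S_\alpha}(\alpha^\vee)$ for all such $J$, and we denote this number by $\rho(\alpha^\vee)$. If $\alpha$ is not finite, $\rho_{G_J}(\alpha^\vee)$ tends to infinity with $J$.

A weight $\lambda$ is {\it strongly antidominant} if
\begin{itemize}
\item[(A1)] $(\lambda+\rho)(\alpha^\vee)\notin\N$ for every finite root $\alpha$;
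\item[(A2)] $\lambda$ is not constant on any infinite interval of $I$.
\end{itemize}
It is {\it regular} if $(\lambda+\rho)(\alpha^\vee)\neq0$ for every finite root $\alpha$.

\medskip\noindent
{\bf Example 1.} Let $G=SL(\infty)$.

\noindent
(i) If $I=\N$ or $I=\Z$, all positive roots are finite and (A2) follows from (A1). A weight is strongly antidominant if and only if it is $G_J$--antidominant for all finite intervals $J$. In this case the exactness of $\Gamma$ is immediate from (B2).

\noindent
(ii) Let $I=\{1<2<3<\ldots<-3<-2<-1\}$. The weight $\lambda_i=2i$ is regular and strongly antidominant.

\noindent
(iii) If $I=\Q$, there are no finite roots, and only (A2) remains. The characteristic function of the dyadic rationals is regular and strongly antidominant.

The weights in (ii) and (iii) are not $G_J$--antidominant for any large $J$. So, for all large $J$, the $\fg_J$--module $U(\fg_J)v$ is reducible and the functor $\Gamma(X_J,\cdot)$ is not exact.

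\begin{proposition}\label{pairs}
If $\lambda$ is strongly antidominant and $i<j$, there exist $k<l$ in $[i,j]$ with $\lambda_k-\lambda_l\notin\Z_+$.
\end{proposition}

\begin{proof}
Suppose not. If $k<l$ are adjacent elements of $[i,j]$, then $(\lambda+\rho)((\varepsilon_k-\varepsilon_l)^\vee)=\lambda_k-\lambda_l+1\in\N$, contradicting (A1). So $[i,j]$ is infinite. On it $\lambda-\lambda_j$ is non--increasing and takes finitely many values. One of its level sets is an infinite interval, contradicting (A2).
\end{proof}

Let $J=\{j_1<\ldots<j_n\}$, $n\geq2$. The {\it gaps} of $J$ are the intervals $K_s=\{k\,|\,j_s<k<j_{s+1}\}$ for $1\le s<n$, and $K_n=\{k\,|\,k>j_n\}$. We call $J$ {\it saturated} if every gap is empty or infinite. Any $J$ becomes saturated when its finite gaps are added to it. For saturated $J$ put
$$
\Sigma:=\{s\,|\,K_s\text{ is infinite}\},\qquad
\omega_J:=\sum_{s\in\Sigma}(\varepsilon_{j_1}+\ldots+\varepsilon_{j_s}).
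$$
Thus $\omega_J$ is a dominant character of $H\cap G_J$.

\begin{proposition}\label{shift}
Let $\lambda$ be strongly antidominant and $J$ saturated. For all large $r\in\N$ the weight $\lambda-r\omega_J$ is $G_J$--antidominant, and it is $G_J$--regular if $\lambda$ is regular.
\end{proposition}

\begin{proof}
Let $\alpha$ be a positive root of $G_J$. The weight $\varepsilon_{j_1}+\ldots+\varepsilon_{j_s}$ is nonzero on $\alpha^\vee$ exactly for $p\le s<q$ if $\alpha=\varepsilon_{j_p}-\varepsilon_{j_q}$, and exactly for $s\ge p$ if $\alpha$ is $\varepsilon_{j_p}+\varepsilon_{j_q}$ (with $p<q$), $\varepsilon_{j_p}$ or $2\varepsilon_{j_p}$. If $\alpha$ is finite, all the corresponding gaps are empty. Then $\omega_J(\alpha^\vee)=0$ and $\rho_{G_J}(\alpha^\vee)=\rho(\alpha^\vee)$, so the assumptions on $\lambda$ apply. Otherwise $\omega_J(\alpha^\vee)>0$, and $(\lambda-r\omega_J+\rho_{G_J})(\alpha^\vee)$ has negative real part for large $r$.
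\end{proof}

\section{Shifting pairs}
Proposition \ref{shift} moves $\lambda$ into the range of the classical theorem. We now show that this move, and the move back, can be performed inside $M(\lambda)$.

Let $\mu$ be a dominant character of $H\cap G_J$. A {\it shifting pair of weight $\mu$ for $J$} is a pair $a,u\in U(\fg)$ such that
\begin{itemize}
\item[(S1)] for the adjoint action of $\fg_J$, $a$ is a lowest weight vector of weight $-\mu$ and $u$ is a highest weight vector of weight $\mu$;
\item[(S2)] $\fn_J\,av=0$;
\item[(S3)] $uav=v$;
\item[(S4)] for some $d\ge0$, $a\in U_d(\fg)$ and the symbol of $a$ has nonzero image in $S^d(\fg/(\fg_J+\fb))$.
\end{itemize}

\noindent
{\bf Example 2.} Let $G=SL(\infty)$ and $J=\{i<j\}$, and suppose that $i<k<l<j$ with $\lambda_k\ne\lambda_l$. Then $E_{ij}E_{li}v=-E_{lj}v=0$ and $E_{ik}E_{li}v=-E_{lk}v$. Hence $a=E_{li}$ and $u=(\lambda_l-\lambda_k)^{-1}E_{kl}E_{ik}$ form a shifting pair of weight $\varepsilon_i$.

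\begin{proposition}\label{exist}
Let $\lambda$ be strongly antidominant and $J$ saturated. For every $r\in\N$ there is a shifting pair of weight $r\omega_J$ for $J$.
\end{proposition}

\begin{proof}
If $\Sigma$ is empty, take $a=u=1$. Otherwise, for each $s\in\Sigma$, choose $s$ disjoint intervals $[i,j]$, $i<j$, in $K_s$, and apply Proposition \ref{pairs} to each of them. Listing all the resulting pairs in increasing order, we obtain elements
$$
k_1<l_1<k_2<l_2<\ldots<k_m<l_m
$$
of $I\setminus J$ with $\theta_\nu:=\lambda_{k_\nu}-\lambda_{l_\nu}\notin\Z_+$. For $s\in\Sigma$ the set $R_s:=\{\nu\,|\,k_\nu,l_\nu\in K_s\}$ has $s$ elements. For $1\le\nu,\kappa\le m$ and $1\le q\le n$ put
$$
x_{\nu q}:=E_{l_\nu j_q},\qquad y_{\nu q}:=E_{j_qk_\nu},\qquad c_{\nu\kappa}:=E_{l_\nu k_\kappa}.
$$
The only nonzero commutators among these elements are
\begin{equation}\label{heis}
[y_{\kappa q},x_{\nu q}]=-c_{\nu\kappa}.
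\end{equation}
For an $m\times n$ matrix $z$ with commuting entries set
$$
\Delta_s(z):=\det(z_{\nu q})_{\nu\in R_s,\,q\le s},\qquad
\Delta(z):=\prod_{s\in\Sigma}\Delta_s(z)^r .
$$
We take $a:=\Delta(x)$, and $u$ will be a scalar multiple of
$$
u':=E_{k_1l_1}^r\cdots E_{k_ml_m}^r\,\Delta(y).
$$

{\it Condition} (S1). The elements $E_{k_\nu l_\nu}$ commute with $\fg_J$, and the weights of $a$ and $u'$ are as required. Let $p<q$. The derivation $\ad E_{j_qj_p}$ sends the $q$--th column of $x$ to minus the $p$--th column and kills the other columns. Hence it kills every $\Delta_s(x)$. Similarly $\ad E_{j_pj_q}$ kills every $\Delta_s(y)$. In types $B$, $C$, $D$, the remaining negative root vectors of $\fg_J$ commute with all $x_{\nu q}$, and the remaining positive ones commute with all $y_{\nu q}$, as the corresponding sums of roots are neither roots nor zero.

{\it Condition} (S2). Let $p<q$. The derivation $\ad E_{j_pj_q}$ sends the $p$--th column of $x$ to minus the $q$--th column and kills the other columns. So it kills $\Delta_s(x)$ unless $p\le s<q$. In that case it sends $\Delta_s(x)$ into the ideal of the commutative algebra $\C[x]$ generated by the $x_{\nu q}$, $\nu\in R_s$. These generators kill $v$, since $l_\nu<j_q$. Thus $E_{j_pj_q}av=0$. In types $B$, $C$, $D$, the remaining positive root vectors of $\fg$ span a subspace which kills $v$ and is stable under all $\ad E_{ij}$. This subspace therefore kills $av$.

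{\it Condition} (S3). Each $y_{\kappa q}$ occurring in $\Delta(y)$ kills $v$, since $j_q<k_\kappa$. By (\ref{heis}) it acts on vectors $P(x,c)v$ through the operator $-\sum_\nu c_{\nu\kappa}\,\partial/\partial x_{\nu q}$ applied to the polynomial $P$. The polynomial $\Delta$ is homogeneous of degree $r$ in each row. Consequently
$$
\Delta(y)\Delta(x)v=\Phi(c)v,
$$
where $\Phi$ is a linear combination of monomials $\prod c_{\nu\kappa}^{b_{\nu\kappa}}$ in which all row sums and all column sums of $(b_{\nu\kappa})$ equal $r$. If $\nu<\kappa$, then $l_\nu<k_\kappa$ and $c_{\nu\kappa}v=0$. So only lower triangular matrices $(b_{\nu\kappa})$ contribute, and the only such matrix with the given sums is $r$ times the identity.

The coefficient $\gamma$ of the corresponding monomial is the value of $\Phi$ at the identity matrix. Writing $\Delta=\sum_\beta d_\beta z^\beta$ with $d_\beta\in\Z$, we find
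$$
\gamma=\Delta(-\partial/\partial z)\,\Delta(z)=\pm\sum_\beta\beta!\,d_\beta^2\ne0 .
$$
The pairs $E_{k_\nu l_\nu},E_{l_\nu k_\nu}$ generate mutually commuting copies of $\mathfrak{sl}(2)$. Hence
$$
u'av=\gamma\prod_\nu E_{k_\nu l_\nu}^rE_{l_\nu k_\nu}^r\,v
=\gamma\prod_\nu\big(r!\,\theta_\nu(\theta_\nu-1)\cdots(\theta_\nu-r+1)\big)\,v .
$$
The scalar on the right is nonzero, and we divide $u'$ by it to obtain $u$.

{\it Condition} (S4). The $x_{\nu q}$ occurring in $a$ are root vectors of distinct negative roots which are not roots of $\fg_J$. They are thus linearly independent modulo $\fg_J+\fb$, and $a$ is a nonzero homogeneous polynomial in them.
\end{proof}

\section{Cohomology and global sections}
The next proposition shows what remains of (B1)--(B3) when $\lambda$ is not $G_J$--antidominant.

\begin{proposition}\label{key}
Let $\lambda$ be strongly antidominant and $J$ saturated. There is a finite set $J'\supset J$ with the following properties. For every $\cD_{X_J,\lambda}$--module $\cN$, with direct image $\cN'=\iota_+\cN$ on $X_{J'}$:
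\newline
{\rm (i)} the map $H^p(X_J,\cN)\to H^p(X_{J'},\cN')$ is zero for all $p>0$;
\newline
{\rm (ii)} if $\cN$ is generated by a global section $\sigma_0$, then $\Gamma(X_J,\cN)\subset U(\fg_{J'})\sigma_0$;
\newline
{\rm (iii)} if $\lambda$ is regular and $\cN\neq0$, then $\Gamma(X_{J'},\cN')\ne0$.
\end{proposition}

\begin{proof}
Take $\mu=r\omega_J$ as in Proposition \ref{shift}, a shifting pair $a,u$ of weight $\mu$, and $J'\supset J$ with $a,u\in U(\fg_{J'})$. Put $\cL=\cL(\mu)$, and let $\cT$ be the sheaf of Section 1 for $X_J\subset X_{J'}$.

By (S1), the $G_J$--submodule $F\subset U(\fg_{J'})$ generated by $a$ is irreducible with lowest weight $-\mu$. Write $F=\C a\oplus F_+$, where $F_+$ is the sum of the other weight spaces. The surjection $F\otimes\cO_{X_J}\to\cL$ induced by $F\to F/F_+$ lets us view elements of $F$ as sections of $\cL$.

The space $F_+$ is spanned by the elements $t=\ad\xi_1\cdots\ad\xi_p(a)$ with $p\ge1$ and $\xi_i\in\fn_J$. For these, $tv=\xi_1\cdots\xi_p\,av=0$ by (S2). Hence the equivariant map $F\otimes\cO_{X_J}\to\cT$, $t\otimes f\mapsto tf$, factors through $\cL$. Tensoring with $\cN$ and mapping on to $\cN'=\cT\otimes_{\cD_{X_J,\lambda}}\cN$, we obtain a morphism of sheaves of vector spaces
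$$
\varphi:\cL\otimes_{\cO_{X_J}}\cN\to\cN',\qquad\varphi(t\otimes\sigma)=t\sigma\quad(t\in F).
$$

The $G_J$--module generated by $u$ is dual to $F$. Choose dual bases $\{a_i\}$ and $\{u_i\}$ of the two modules with $a_1=a$, $u_1=u$ and $a_i\in F_+$ for $i>1$. The element $\Omega=\sum u_ia_i$ is $G_J$--invariant, and $\Omega v=uav=v$ by (S3). By (\ref{ann}), $\Omega=1$ in $\cT$. Therefore
\begin{equation}\label{factor}
\sigma=\sum_iu_i\,\varphi(a_i\otimes\sigma)\qquad\text{for every local section $\sigma$ of $\cN$.}
\end{equation}

(i) By (\ref{factor}), the inclusion $\cN\to\cN'$ factors, as a morphism of sheaves of vector spaces, through a direct sum of copies of $\cL\otimes\cN$. The latter is a $\cD_{X_J,\lambda-\mu}$--module, and has no higher cohomology by (B2).

(ii) As $F$ generates $\cL$, the Leibniz rule shows that the sections $a_i\otimes\sigma_0$ generate $\cL\otimes\cN$ over $\cD_{X_J,\lambda-\mu}$. By (B1) and (B2) they generate $\Gamma(X_J,\cL\otimes\cN)$ over $U(\fg_J)$. This space is thus spanned by the sections $t\otimes w\sigma_0$ with $t\in F$ and $w\in U(\fg_J)$, and $\varphi$ maps it into $U(\fg_{J'})\sigma_0$. Now apply (\ref{factor}) to a global section $\sigma$.

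(iii) By (B3), $\cL\otimes\cN$ has a nonzero global section, so it suffices to show that $\varphi$ is injective. The normal space of $X_J$ in $X_{J'}$ at $o$ is $\fg_{J'}/(\fg_J+\fb_{J'})$. By (S4) there is a local function $f$ vanishing on $X_J$ such that the order $d$ symbol of $a$ is nonzero on the differential of $f$ at $o$. Then $h:=(\ad f)^d(a)$ is a function, invertible near $o$. For a local section $\sigma$ of $\cN$ we have $f\sigma=0$, whence
$$
f^d\varphi(a\otimes\sigma)=f^da\sigma=h\sigma .
$$
Since $a$ generates $\cL$ near $o$, the map $\varphi$ is injective near $o$. The same argument with $\Ad(g)a$ applies near $go$ for every $g\in G_J$.
\end{proof}

\noindent
{\bf Example 3.} In Example 2 assume that $\lambda_i=\lambda_j$. The canonical bundle $\cN=\cO(-2)$ of $X_J=\mathbb{P}^1$ is a $\cD_{X_J,\lambda}$--module with $H^1(X_J,\cN)=\C$. For $J'=\{i,k,l,j\}$ the inclusion $\cN\subset\cN'$ factors through $\cO(-1)^{\oplus2}$, so this class vanishes on $X_{J'}$.

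\begin{proposition}\label{limit}
Let $\lambda$ be strongly antidominant.
\newline
{\rm (i)} $H^p(X,\cN)=0$ for $p>0$ and $\cN\in\Coh_\lambda(X)$, and $\Gamma$ is exact on $\Mod_\lambda(X)$.
\newline
{\rm (ii)} $\Gamma(\cP_J)=U(\fg)1_J\cong U(\fg)/A_J$ for every $J$.
\newline
{\rm (iii)} For $\cM\in\Mod_\lambda(X)$, every $\fg$--submodule of $\Gamma(\cM)$ equals $\Gamma(\cM')$ for some subobject $\cM'\subset\cM$.
\newline
{\rm (iv)} If $\lambda$ is regular and $\cM\ne0$, then $\Gamma(\cM)\ne0$.
\end{proposition}

\begin{proof}
(i) Saturated sets are cofinal, so the vanishing follows from Proposition \ref{key}(i). The direct limit of the long exact sequences shows that $\Gamma$ is exact on $\Coh_\lambda(X)$. It is then exact on the ind--completion.

(ii) An element of $\Gamma(\cP_J)$ is a section of $\iota_+\cP_J$ on $X_{J_1}$ for some saturated $J_1\supset J$. The module $\iota_+\cP_J$ is a quotient of $\cD_{X_{J_1},\lambda}$, generated by $1_J$. Apply Proposition \ref{key}(ii) to $J_1$ and this module.

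(iii) Let $Y$ be the submodule. For each $y\in Y$ choose a morphism $\cP_{J(y)}\to\cM$ sending $1_{J(y)}$ to $y$, and let $\cM'$ be the image of $\oplus_y\cP_{J(y)}$. As $\Gamma$ is exact and commutes with direct sums, (ii) gives $\Gamma(\cM')=\sum_yU(\fg)y=Y$.

(iv) Apply Proposition \ref{key}(iii) to a nonzero coherent subobject of $\cM$.
\end{proof}

\section{The localization theorem}
To prove that our conditions on $\lambda$ are necessary, we need one more observation. Let $\alpha$ be a finite root, $S=S_\alpha$ and $Z=S/(S\cap B)$. Let $\fu^-$ be the span of the negative root vectors of $\fg$ which are not in $\fs$. For $G_J\supset S$ the subalgebra $\fs+\fb_J$ is parabolic, and $\fu^-\cap\fg_J$ is the nilradical of the opposite parabolic. Multiplication $U(\fu^-\cap\fg_J)\otimes\cD_{Z,\lambda}\to\cT$ is an $S$--equivariant map of right $\cD_{Z,\lambda}$--modules. It is bijective on the fiber at $o$ by the Poincar\'e--Birkhoff--Witt theorem, hence is an isomorphism. Thus, functorially in a coherent $\cD_{Z,\lambda}$--module $\cN$,
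\begin{equation}\label{ind}
\Gamma(\iota_+\cN)\cong U(\fu^-)\otimes\Gamma(Z,\cN).
\end{equation}

\begin{theorem}\label{th1}
Let $G$ be $SL(\infty)$, $SO(\infty)$ or $Sp(\infty)$, let $B$ be a splitting Borel subgroup, and let $\lambda$ be a weight. The following conditions are equivalent:
\newline
{\rm (i)} $\lambda$ is strongly antidominant;
\newline
{\rm (ii)} $\Gamma$ is exact on $\Mod_\lambda(G/B)$;
\newline
{\rm (iii)} $M(\lambda)$ is simple.
\end{theorem}

\begin{proof}
Assume (i). Then (ii) is Proposition \ref{limit}(i). Since $M(\lambda)=\Gamma(\delta)$ and $\delta$ is simple, (iii) follows from Proposition \ref{limit}(iii). It remains to show that both (ii) and (iii) fail if (i) does.

Suppose that (A1) fails at a finite root $\alpha$. Then $\lambda$ is not $S_\alpha$--antidominant, and $\Gamma$ is not exact by (\ref{ind}) and Proposition \ref{conv}(i). Moreover, $M(\lambda)$ is parabolically induced from the reducible module $M_{S_\alpha}(\lambda)$, and so is reducible.

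Suppose that (A2) fails. Then $\lambda$ is constant on some $[i,j]$ with $i<j$. Put $\alpha=\varepsilon_i-\varepsilon_j$, and let $\fl$ be the subalgebra generated by the $E_{kl}$ with $k\neq l$ in $[i,j]$. Any positive roots with sum $\alpha$ are roots of $\fl$. The $\fl$--module $U(\fl)v$ is a Verma module of highest weight zero, so it has a trivial quotient in which $v$ survives. It follows that
$$
U(\fn)_\alpha\,M(\lambda)_{\lambda-\alpha}=0 ,
$$
where the subscripts denote weight spaces. Hence $E_{ji}v$ generates a nonzero submodule which does not contain $v$, and (iii) fails.

Now let $S\cong SL(2)$ be the subgroup with roots $\pm\alpha$, and let $Z=\mathbb{P}^1$ be its flag variety. The last formula shows that the coefficient of $v$ is a $B_S$--invariant functional on $M(\lambda)\otimes\C_{-\lambda}$. For each $G_J\supset S$ it defines a map of right $\cO_Z$--modules $\pi:\cT\to\cO_Z$ with $\pi(1)=1$. The surjection $\cO(-1)^{\oplus2}\to\cO_Z$ induces a surjection $\cD_{Z,\lambda}\otimes\cO(-1)^{\oplus2}\to\cD_{Z,\lambda}$. If $\Gamma$ were exact, the section $1$ would lift, for some $J$, to a global section of $\cT\otimes\cO(-1)^{\oplus2}$. Applying $\pi$ would lift $1\in\Gamma(Z,\cO_Z)$ to $\Gamma(Z,\cO(-1)^{\oplus2})=0$. This contradiction shows that (ii) fails.
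\end{proof}

\begin{theorem}\label{th2}
For $G$, $B$ and $\lambda$ as above, the functor
$$
\Gamma:\Mod_\lambda(G/B)\to\cC_\lambda
$$
is an equivalence of categories if and only if $\lambda$ is regular and strongly antidominant.
\end{theorem}

\begin{proof}
Let $\lambda$ be regular and strongly antidominant. By Proposition \ref{limit}(i) and (iv), $\Gamma$ is exact and kills no nonzero object. Hence it is faithful and reflects isomorphisms.

Let $\psi:\Gamma(\cM_1)\to\Gamma(\cM_2)$ be a $\fg$--homomorphism. By Proposition \ref{limit}(iii), its graph is $\Gamma(\cM')$ for some $\cM'\subset\cM_1\oplus\cM_2$. The projection $\cM'\to\cM_1$ is bijective on global sections, hence is an isomorphism. Its inverse followed by the projection to $\cM_2$ induces $\psi$. So $\Gamma$ is full.

By the definition of $\cC_\lambda$ and Proposition \ref{limit}(ii), any $Y\in\cC_\lambda$ is a quotient of $\Gamma(\cP)$, where $\cP$ is a direct sum of objects $\cP_J$. The kernel is $\Gamma(\cP')$ for some $\cP'\subset\cP$, and $Y\cong\Gamma(\cP/\cP')$. So $\Gamma$ is an equivalence.

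Conversely, an equivalence is exact, and $\lambda$ is then strongly antidominant by Theorem \ref{th1}. If $(\lambda+\rho)(\alpha^\vee)=0$ for a finite root $\alpha$, then $\lambda$ is $S_\alpha$--antidominant but not $S_\alpha$--regular. By Proposition \ref{conv}(ii) and (\ref{ind}), $\Gamma$ kills a nonzero object, which is impossible.
\end{proof}

\section{Integral weights and translation}
We conclude by showing that Theorem \ref{th2} applies to every $B$, even if only integral weights are allowed.

\begin{proposition}\label{int}
For every splitting Borel subgroup there is a regular strongly antidominant weight $\lambda:I\to\Z$.
\end{proposition}

\begin{proof}
Call two elements of $I$ equivalent if the interval between them is finite. Each class is isomorphic to an interval of $\Z$. On each class choose integers $\lambda_i$ so that $\lambda_j=\lambda_i+2$ whenever $j$ is the immediate successor of $i$. In types $B$, $C$, $D$, if $I$ has a largest element, give it the value $-1$, $-2$, $0$ respectively. Give pairwise distinct values to the remaining one--element classes.

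Then $(\lambda+\rho)(\alpha^\vee)=-\rho(\alpha^\vee)<0$ for every finite root $\alpha$. An infinite interval contains either two adjacent elements or infinitely many one--element classes, so (A2) holds too.
\end{proof}

The sheaf $\cD_{X_J,0}$ acts on the canonical bundle of $X_J$. Hence $\Mod_0(X)$ is the usual category of untwisted right $\cD$--modules on $X$.

\begin{proposition}
{\rm (i)} If $\lambda$ and $\lambda'$ are regular and strongly antidominant, and $\lambda-\lambda'$ takes integer values, then $\cC_\lambda$ and $\cC_{\lambda'}$ are equivalent.
\newline
{\rm (ii)} The category of right $\cD$--modules on $G/B$ is equivalent to $\cC_\lambda$ for any $\lambda$ as in Proposition \ref{int}.
\end{proposition}

\begin{proof}
If $\lambda-\lambda'$ takes integer values, the line bundles $\cL(\lambda-\lambda')$ on the varieties $X_J$ are compatible under restriction. Tensoring with them commutes with $\iota_+$ and gives an equivalence $\Mod_\lambda(X)\to\Mod_{\lambda'}(X)$. Both assertions now follow from Theorem \ref{th2}; for (ii) take $\lambda'=0$ in this equivalence.
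\end{proof}

The equivalence in (i) is an analog of the translation principle, although $\fg$ has no nontrivial finite dimensional modules and $\lambda-\lambda'$ may have infinite support. As for (ii), by \cite{DP} the ind--variety $G/B$ is projective only if its generalized flag can be indexed by integers. In particular, the ind--varieties of Example 1(ii) and (iii) carry no very ample invertible sheaf. Nevertheless, after a twist by a single invertible sheaf, every $\cD$--module on them is determined by its $\fg$--module of global sections.

\end{document}
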